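# A short proof of the norm formulas for quantized Gaussians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dereziński and Karczmarczyk computed the absolute value, the trace norm and the operator norm of the Weyl quantization $T$ of a complex Gaussian. We give a short proof of their result. A Gaussian symbol is characterized by a first-order commutation relation, and this relation passes from $T^*T$ to all its positive powers. The norms then follow by comparing $\operatorname{Tr}|T|^t$ with $\operatorname{Tr}|T|^{2t}$. The proof needs no composition formula, symplectic normal form, metaplectic operator or Hermite function. It covers the quantum degenerate Gaussians without a separate argument.

## 1. Introduction

### Notation

Write $y=(x,p)\in\mathbb R^{2d}$ and $u\cdot v=u^{\mathsf T}v$. The Weyl quantization $\operatorname{Op}(a)$ has kernel
$$(2\pi)^{-d}\int a\Big(\frac{x+x'}2,p\Big)e^{ip\cdot(x-x')}\,dp .$$
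Put
$$\omega=\begin{pmatrix}0&1_d\\-1_d&0\end{pmatrix},\qquad \theta=i\omega,\qquad\text{so that}\qquad \theta^*=\theta^{-1}=\theta,\quad \theta^{\mathsf T}=\bar\theta=-\theta .$$
Throughout, $A=X+iY$, where $X,Y$ are real symmetric $2d\times2d$ matrices and $X>0$. We write $e^{-A}$ for the function $e^{-y\cdot Ay}$ and study
$$T=\operatorname{Op}(e^{-A}),\qquad |T|=(T^*T)^{1/2}$$
on $L^2(\mathbb R^d)$. The matrix $A$ is *quantum degenerate* if $\det(1+A\theta)=0$. The Cayley transform is $c(R)=(1-R)(1+R)^{-1}$.

### The theorem

The main result of [1] consists of the following three formulas and a smoothness statement.

**Theorem 1** (Dereziński–Karczmarczyk). *Let $A$ be quantum nondegenerate. Then $M=c(\bar A\theta)c(A\theta)$ has positive spectrum, $B=c(\sqrt M)\theta$ is real, symmetric and positive definite, and*
$$|T|=\frac{\det(1+(B\theta)^2)^{1/4}}{\det(1+\bar A\theta A\theta)^{1/4}}\operatorname{Op}(e^{-B}),\tag{1}$$
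$$\operatorname{Tr}|T|=\big|\det\big((1+A\theta)(1-\sqrt M)\big)\big|^{-1/2},\tag{2}$$
$$\big\|\sqrt{\det(1+A\theta)}\;T\big\|=\left(\frac{\det(1+B\theta)}{\det\big(1+\sqrt{(B\theta)^2}\,\big)}\right)^{1/2}.\tag{3}$$
*The map $A\mapsto|T|$ is smooth, in trace norm, on the quantum nondegenerate set.*

Matrix square roots are principal. The statement corrects a constant and a sign convention in the arXiv version of [1], as explained at the end of Section 3.

We prove the following version, which holds for every $A$. Theorem 1 follows from it by substitution.

**Theorem 2.** *Put*
$$\Gamma=\tfrac12\big(X+(Y+\omega)X^{-1}(Y+\omega)^{\mathsf T}\big),\qquad h=2^{-d}(\det X)^{-1/4}.$$
*Then $\Gamma\theta$ is diagonalizable, with eigenvalues $\pm\nu_1,\dots,\pm\nu_d$, where $\nu_j\ge1$. Put*
$$q_j=\sqrt{\frac{\nu_j-1}{\nu_j+1}}\in[0,1).$$
*For $t>0$, define $B_t$ by letting $B_t\theta$ act as $\pm\frac{1-q_j^t}{1+q_j^t}$ on the $\pm\nu_j$-eigenspace of $\Gamma\theta$. Then $B_t$ is real, symmetric and positive definite, and $|T|^t$ is a positive multiple of $\operatorname{Op}(e^{-B_t})$. Moreover,*
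$$|T|=\Big(\frac{\det B_1}{\det X}\Big)^{1/4}\operatorname{Op}(e^{-B_1}),\tag{4}$$
$$\operatorname{Tr}|T|^t=\|T\|^t\prod_{j}(1-q_j^t)^{-1}\qquad(t>0),\tag{5}$$
$$\|T\|=h\prod_j\sqrt{1-q_j^2},\qquad \operatorname{Tr}|T|=h\prod_j\sqrt{\frac{1+q_j}{1-q_j}}.\tag{6}$$

### Previous proofs

The multiples of the operators $T$ form Howe's oscillator semigroup [2]; see also Hörmander [3]. The proof in [1] has four ingredients:

1. the composition law for complex Gaussians, obtained by Gaussian integration;
2. Williamson's symplectic diagonalization of a positive quadratic form;
3. the metaplectic representation, which implements that diagonalization unitarily;
4. the explicit solution of the harmonic oscillator, through its spectrum and Mehler's formula.

Viola [4] obtains the operator norm and a singular value decomposition in the nondegenerate case. He also uses a composition law and a metaplectic reduction to harmonic oscillators. Giacchi, Rodino and Tramontana [5] give a polar decomposition and normal forms for the full metaplectic semigroup.

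The shortest route I know comes from the theory of Gaussian states. One computes $T^*T$ by Gaussian integration and applies the normal-mode decomposition, which packages ingredients 2–4. That decomposition gives Schmidt coefficients [6] and fractional powers [7, 8]. Albarelli and Genoni [9] derive the trace-norm formula in (6), with the same expression $\Gamma$ written in terms of the characteristic function. They compute the product by Gaussian integration and quote the trace of the square root of a Gaussian state.

### What is new

The contribution is the proof, which uses none of the four ingredients. The formulas of Theorem 2 are known or follow from the works above. The whole argument is in Section 2, and the only integral it evaluates is that of a real centered Gaussian.

Some ideas are borrowed. The relation in Lemma 3 is the classical infinitesimal intertwining relation [2, §19], [3, §5]. Characterizing Gaussians by first-order equations is also classical [3], and Giacchi [10] recently characterized the oscillator semigroup by intertwining relations. Lemma 4 is a standard functional-calculus argument. The view of powers of a Gaussian state as a rescaling of linear dynamics is familiar from quasi-free states; see [11]. I have not seen these observations used to replace the normal form, nor the operator norm obtained by the doubling argument in Step 3 below.

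Section 4 sharpens the observation in [1] that the trace norm typically loses smoothness at quantum degenerate matrices. It is nondifferentiable at every one of them, whereas $\|T\|$ is smooth everywhere.

## 2. Proof of Theorem 2

For $v\in\mathbb C^{2d}$ let $L(v)=v\cdot(x,-i\nabla_x)$. We use three general facts about Weyl quantization; see [12, Ch. 2].

**(W1)** $\operatorname{Op}$ is a bijection from $\mathcal S'(\mathbb R^{2d})$ onto the continuous linear maps $\mathcal S(\mathbb R^d)\to\mathcal S'(\mathbb R^d)$, and $\operatorname{Op}(a)^*=\operatorname{Op}(\bar a)$.

**(W2)** For $a\in\mathcal S'$,
$$L(v)\operatorname{Op}(a)=\operatorname{Op}\big(v\cdot(y+\tfrac12\theta\nabla)a\big),\qquad \operatorname{Op}(a)L(v)=\operatorname{Op}\big(v\cdot(y-\tfrac12\theta\nabla)a\big).$$

**(W3)** $\operatorname{Op}$ maps $\mathcal S(\mathbb R^{2d})$ continuously into the trace class. For $a\in\mathcal S$, the operator $\operatorname{Op}(a)$ preserves $\mathcal S(\mathbb R^d)$, and
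$$\operatorname{Tr}\operatorname{Op}(a)=(2\pi)^{-d}\int a,\qquad \operatorname{Tr}|\operatorname{Op}(a)|^2=(2\pi)^{-d}\int|a|^2 .$$

Identities involving $L(v)$ are understood as identities of maps $\mathcal S\to\mathcal S'$.

**Lemma 3.** *Let $C$ be complex symmetric with $\operatorname{Re}C>0$. A bounded operator $S$ is a multiple of $\operatorname{Op}(e^{-C})$ if and only if*
$$S\,L((\theta+C)u)=L((\theta-C)u)\,S\qquad\text{for all }u\in\mathbb C^{2d}.\tag{7}$$

*Proof.* Write $S=\operatorname{Op}(a)$. By (W2) and $\theta^{\mathsf T}\theta=-1$, the difference of the two sides has symbol $u\cdot(\nabla a+2Cy\,a)$. So (7) says that the distribution $e^{y\cdot Cy}a$ has zero gradient, that is, it is constant. ∎

**Lemma 4.** *Let $P\ge0$ be bounded and preserve $\mathcal S$. Let $L=L(v)$ and $\alpha,\beta\in[0,1]$. If $\alpha PL=\beta LP$, then $\alpha^sP^sL=\beta^sLP^s$ for all $s>0$.*

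*Proof.* By induction, $f(\alpha P)L\psi=Lf(\beta P)\psi$ for every polynomial $f$ and every $\psi\in\mathcal S$. Let $f$ tend to $\lambda\mapsto\lambda^s$ uniformly on $[0,\|P\|]$. The left side converges in $L^2$ and the right side in $\mathcal S'$, to the asserted limits. ∎

### Step 1. The matrices

Put $D=(2X)^{-1}$. Then
$$(\theta+A)D(\theta+\bar A)=\Gamma+\theta,\qquad(\theta-\bar A)D(\theta-A)=\Gamma-\theta,\tag{8}$$
$$(\theta-A)D(\theta+\bar A)=(\theta+\bar A)D(\theta-A).\tag{9}$$
For the first identity, expand $\frac12(X+iW)X^{-1}(X-iW^{\mathsf T})$ with $W=Y+\omega$. The second is its complex conjugate. Identity (9) holds because $\theta+\bar A=(\theta-A)+D^{-1}$.

By definition $\Gamma$ is real and positive definite. Since $\bar A=A^*$, (8) gives $\Gamma\pm\theta\ge0$. The matrix $\Gamma\theta$ is similar to the Hermitian matrix $H=\Gamma^{1/2}\theta\Gamma^{1/2}$, which satisfies
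$$\bar H=-H,\qquad 1\pm H^{-1}=\Gamma^{-1/2}(\Gamma\pm\theta)\Gamma^{-1/2}\ge0 .$$
Hence $\Gamma\theta$ is diagonalizable, with eigenvalues $\pm\nu_j$ and $\nu_j\ge1$.

By definition $B_t=f(\Gamma\theta)\theta=\Gamma^{1/2}f(H)H^{-1}\Gamma^{1/2}$, where $f$ is odd and positive on $[1,\infty)$. Thus $f(H)H^{-1}$ is a positive function of the real symmetric matrix $H^2$. So $B_t$ is real, symmetric and positive definite. Since $|\det\theta|=1$,
$$\sqrt{\det B_t}=\prod_j\frac{1-q_j^t}{1+q_j^t}.\tag{10}$$

### Step 2. Every power of $|T|$ is Gaussian

Let $P=T^*T$. Apply Lemma 3 to $T$, then (9), then Lemma 3 to $T^*=\operatorname{Op}(e^{-\bar A})$. In view of (8), this gives
$$P\,L((\Gamma+\theta)u)=T^*L\big((\theta-A)D(\theta+\bar A)u\big)T=L((\Gamma-\theta)u)\,P .$$
Take $u=\theta z$, where $\Gamma\theta z=\pm\nu_jz$. For the two signs we obtain, respectively,
$$P\,L(z)=q_j^2\,L(z)P,\qquad q_j^2\,P\,L(z)=L(z)P .$$
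By Lemma 4 with $s=t/2$, we may replace $P$ by $|T|^t$ and $q_j^2$ by $q_j^t$. In both cases the result reads
$$(1+b)\,|T|^tL(z)=(1-b)\,L(z)|T|^t,\qquad\text{where }B_t\theta z=bz .$$
This is (7) for $S=|T|^t$, $C=B_t$ and $u=\theta z$. Such vectors $u$ span $\mathbb C^{2d}$, so Lemma 3 gives
$$|T|^t=\kappa_t\operatorname{Op}(e^{-B_t})\qquad\text{for some }\kappa_t\in\mathbb C .$$

### Step 3. The norms

Let $Z(t)=\operatorname{Tr}|T|^t>0$. Apply (W3) to $|T|^t$ and to $T$, using $\int e^{-C}=\pi^d/\sqrt{\det C}$ for real $C>0$:
$$Z(t)=\frac{\kappa_t}{2^d\sqrt{\det B_t}},\qquad Z(2t)=\frac{|\kappa_t|^2}{4^d\sqrt{\det B_t}},\qquad Z(2)=\frac1{4^d\sqrt{\det X}}=h^2 .$$
The first equation shows that $\kappa_t>0$. The last two, at $t=1$, give (4).

The first two give $Z(2t)=\sqrt{\det B_t}\,Z(t)^2$. By (10), this means that
$$F(t):=Z(t)\prod_j(1-q_j^t)\qquad\text{satisfies}\qquad F(2t)=F(t)^2 .$$
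So $F(t)^{1/t}$ is unchanged when $t$ is doubled. It also tends to $\|T\|$ as $t\to\infty$, because $q_j<1$ and
$$\|T\|^t\le Z(t)\le\|T\|^{t-2}Z(2)\qquad(t\ge2).$$
Therefore $F(t)=\|T\|^t$ for every $t>0$, which is (5). Taking $t=2$ and then $t=1$ gives (6). ∎

## 3. Proof of Theorem 1

It remains to rewrite Theorem 2 in the notation of [1]. Put
$$\delta=|\det(1+A\theta)|=|\det(\theta+A)|,\qquad b_j=\frac{1-q_j}{1+q_j}.$$
Taking determinants in (8) gives
$$\frac{\delta^2}{4^d\det X}=\det(\Gamma+\theta)=\prod_j(\nu_j^2-1)=\prod_j\Big(\frac{2q_j}{1-q_j^2}\Big)^2.\tag{11}$$
With (6), this yields
$$\delta\,\|T\|^2=\prod_jq_j .\tag{12}$$
In particular, $A$ is quantum degenerate exactly when some $q_j$ vanishes.

Now let $\delta\ne0$. Then $\theta+A$ and its adjoint $\theta+\bar A$ are invertible. We have $c(A\theta)=(\theta-A)(\theta+A)^{-1}$, and likewise for $\bar A$. Hence (8) and (9) give
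$$M(\Gamma+\theta)=\Gamma-\theta .$$
So $M=(\Gamma\theta-1)(\Gamma\theta+1)^{-1}$ acts as $q_j^{\pm2}>0$ on the $\pm\nu_j$-eigenspace of $\Gamma\theta$. There $c(\sqrt M)$ acts as $\pm b_j$, and therefore $B=B_1$.

*Formula (1).* Expanding the Cayley transforms gives
$$1+\bar A\theta A\theta=(1+\bar A\theta)\,\frac{1+M}2\,(1+A\theta),\qquad\text{where}\quad \frac{1+M}2=\Gamma(\Gamma+\theta)^{-1}.$$
Using (11), $\det\Gamma=\prod_j\nu_j^2$ and $1+b_j^2=2\nu_jb_j$, we get
$$\det(1+\bar A\theta A\theta)=\det X\prod_j(2\nu_j)^2,\qquad\det(1+(B\theta)^2)=\det B\prod_j(2\nu_j)^2 .$$
Thus (1) is (4).

*Formula (2).* By (12) and (5),
$$\delta\,|\det(1-\sqrt M)|=\delta\prod_j\frac{(1-q_j)^2}{q_j}=\|T\|^{-2}\prod_j(1-q_j)^2=(\operatorname{Tr}|T|)^{-2}.$$

*Formula (3).* The square of its right side is $\prod_j(1-b_j^2)/(1+b_j)^2=\prod_jq_j$. Thus (3) is (12).

*Smoothness.* The principal square root is holomorphic on matrices whose spectrum avoids $(-\infty,0]$. So $B=c(\sqrt M)\theta$ is smooth in $A$. The map $B\mapsto e^{-B}$ is smooth into $\mathcal S$, so (4) and (W3) finish the proof. ∎

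**Remark (comparison with the arXiv version of [1]).**

(a) There, (2) carries an extra factor $\sqrt2/2^d$, which must be omitted. For $d=1$ and $A=\lambda\cdot1$ with $0<\lambda<1$, it would give $\operatorname{Tr}|T|=1/(2\sqrt2\lambda)$. This is less than $\operatorname{Tr}T=1/(2\lambda)$.

(b) There, $\theta$ is defined as $-i\omega$. Since $c(-R)=c(R)^{-1}$ and $c(R^{-1})=-c(R)$, reversing the sign of $\theta$ replaces $M(A)$ by $M(\bar A)^{-1}$ and $B(A)$ by $B(\bar A)$. With that sign, the right side of (1) equals $|T^*|$. Formulas (2) and (3) hold with either sign.

(c) The Cayley transforms in Theorem 1 are undefined at quantum degenerate $A$. Formulas (4)–(6) remain valid there.

## 4. The singular set

This section is not needed for Theorems 1 and 2.

**Proposition 5.** *The function $A\mapsto\|T\|$ is smooth on the whole set $\operatorname{Re}A>0$. The function $A\mapsto\operatorname{Tr}|T|$ is smooth at every quantum nondegenerate $A$ and is not differentiable at any quantum degenerate $A$.*

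*Proof.* Since $1-q_j^2=2/(1+\nu_j)$, formula (6) gives
$$\|T\|=2^{d/2}h\,\det\big(1+\sqrt{(\Gamma\theta)^2}\,\big)^{-1/4}.$$
This is smooth because $(\Gamma\theta)^2$ has spectrum in $[1,\infty)$. Smoothness of the trace norm at nondegenerate points follows from Theorem 1.

Let $A$ be degenerate. Put $E=\ker(A+\theta)$ and $E'=\ker(A+\theta)^{\mathsf T}=\ker(A-\theta)$. These spaces have the same dimension $m\ge1$. By (8), $\dim\ker(\Gamma+\theta)=m$, so exactly $m$ of the $q_j$ vanish.

Since $E\cap E'=0$, there is a complex symmetric matrix $J$ for which $(u',u)\mapsto u'\cdot Ju$ is a nondegenerate pairing of $E'$ with $E$. Consider $A_s=A+sJ$ for small real $s$. Writing the bilinear form $\theta+A_s$ in two bases that begin with bases of $E'$ and $E$, we find
$$\det(\theta+A_s)=\gamma s^m+O(s^{m+1}),\qquad\gamma\ne0 .$$
Order the numbers $q_j(s)$ increasingly. By (12),
$$q_m(s)^m\ge\prod_jq_j(s)=\delta(s)\|T_s\|^2,$$
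so $q_m(s)\ge\varepsilon|s|$ for some $\varepsilon>0$ and all small $s$. By (6),
$$\log\operatorname{Tr}|T_s|=\log h(s)+\sum_{j>m}\operatorname{artanh}q_j(s)+\sum_{j\le m}\operatorname{artanh}q_j(s).$$
The eigenvalues $\nu_j(s)$ with $j>m$ stay away from $1$ and from the rest of the spectrum of $\Gamma(s)\theta$. The sum over $j>m$ is therefore the trace of a Cauchy integral of the resolvent over a fixed contour, and is smooth in $s$. The last sum vanishes at $s=0$ and is at least $\varepsilon|s|$, so it is not differentiable at $0$. ∎

## References

1. J. Dereziński and M. Karczmarczyk, *Quantization of Gaussians*, arXiv:1701.07297.
2. R. Howe, *The oscillator semigroup*, Proc. Sympos. Pure Math. 48 (1988), 61–132.
3. L. Hörmander, *Symplectic classification of quadratic forms, and general Mehler formulas*, Math. Z. 219 (1995), 413–449.
4. J. Viola, *The elliptic evolution of non-self-adjoint degree-2 Hamiltonians*, Ann. Fac. Sci. Toulouse Math. 33 (2024), 237–286; arXiv:1701.00801.
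5. G. Giacchi, L. Rodino and D. Tramontana, *The metaplectic semigroup and its applications to time-frequency analysis and evolution operators*, arXiv:2601.22252.
6. A. Botero and B. Reznik, *Mode-wise entanglement of Gaussian states*, arXiv:quant-ph/0209026.
7. S. Pirandola and S. Lloyd, *Computable bounds for the discrimination of Gaussian states*, arXiv:0806.1625.
8. L. Banchi, S. L. Braunstein and S. Pirandola, *Quantum fidelity for arbitrary Gaussian states*, arXiv:1507.01941.
9. F. Albarelli and M. G. Genoni, *Efficient evaluation of fundamental sensitivity limits and full counting statistics for continuously monitored Gaussian quantum systems*, arXiv:2602.23304.
10. G. Giacchi, *A Schrödinger characterization of the oscillator semigroup*, arXiv:2608.25082.
11. S. Yamagami, *Scaling flow on covariance forms of CCR algebras*, arXiv:1811.00708.
12. G. B. Folland, *Harmonic Analysis in Phase Space*, Princeton University Press, 1989.
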